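\documentclass[12pt,reqno]{amsart}
\usepackage{fullpage,amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\End}{\operatorname{End}}
\newcommand{\Hom}{\operatorname{Hom}}
\newcommand{\Aut}{\operatorname{Aut}}
\newcommand{\Id}{\operatorname{Id}}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\sgn}{\operatorname{sgn}}
\newcommand{\acl}{\operatorname{acl}}
\newcommand{\uRep}{\underline{\operatorname{Re}}\!\operatorname{p}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\cat}{\mathcal{C}}
\newcommand{\A}{\mathcal{A}}
\newcommand{\T}{\mathcal{T}}
\newcommand{\cS}{\mathcal{S}}
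\newcommand{\fB}{\mathfrak{B}}
\newcommand{\ideal}{\mathcal{I}}
\newcommand{\unit}{\mathbf{1}}
\newcommand{\mt}{\mathsf{t}}
\newcommand{\md}{\mathsf{d}}
\newcommand{\op}{\mathrm{op}}

\begin{document}

\title{Modified Traces on the Categories of Deligne, Knop, and Harman--Snowden}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Comes and Kujawa constructed a modified trace on the negligible objects of Deligne's category $\uRep(S_t)$ in characteristic zero. We determine all modified traces on all ideals of the tensor categories of Knop and of Harman and Snowden, over any field. They are given by a closed formula, with one free parameter for each maximal cell of the ideal which is unimodular. We then prove that unimodularity can fail only in the presence of an order. Every nonzero ideal admits a nonzero trace for Knop's Mal'cev categories over any field, and for $\omega$-stable structures in characteristic zero. Examples show that these hypotheses cannot be dropped.
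\end{abstract}

\maketitle

\section{Introduction}

\subsection{} Let $F$ be a field and let $t\in F$. Deligne's category $\uRep(S_t)$ \cite{Del} is a tensor category whose morphisms are linear combinations of set partitions. It is now one member of a large family. Knop \cite{Kn} attached a tensor category $\T(\A,\delta)$ to a regular category $\A$ with a degree function $\delta$, and in this way interpolated wreath products and finite general linear groups. Harman and Snowden \cite{HS} attached a tensor category, here written $\cat(G,\mu)$, to a pro-oligomorphic group $G$ with a measure $\mu$. Snowden \cite{Sn} showed that the second construction contains the first. It also yields categories, such as the Delannoy categories, which do not come with a continuous parameter.

\subsection{} The categorical trace vanishes on every proper ideal of these categories. The modified traces of Geer, Kujawa, and Patureau-Mirand \cite{GKP1} are a substitute for it, but they need not exist. Working in characteristic zero, Comes and Kujawa constructed a nonzero ambidextrous trace on each exterior power $M_n$ of the generating object of $\uRep(S_t)$. They deduced that for $t\in\Z_{\ge0}$ the ideal of negligible objects admits a nonzero trace \cite[Theorem 5.9, Corollary 5.10]{CK}, and they asked what happens in the generalizations of Deligne's category.

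Two general constructions have appeared since. Heidersdorf and Wenzl \cite{HW} lift a category to a discrete valuation ring and divide the categorical trace by a power of the uniformizer. This gives a nonzero trace on each nonzero ideal of Deligne's categories for $S_t$, $GL_t$, and $O_t$ over $\mathbb C$. It requires a deformation, and it does not say whether there are other traces. Geer, Kujawa, and Patureau-Mirand \cite{GKP2} build a trace from an object resembling a projective cover of the unit, and obtain existence and uniqueness on the projective ideal of a unimodular category. This applies to the abelian envelope of $\uRep(S_t)$ studied in \cite{CO}. Most recently, Entova-Aizenbud and Heidersdorf \cite{EH} classified the ideals of $\cat(G,\mu)$. They correspond to the downward closed subsets of a poset whose elements, which we call \emph{cells}, are equivalence classes of transitive $G$-sets.

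\subsection{} Our main result (Theorem~\ref{T:main}) classifies the traces on every ideal of every category $\cat(G,\mu)$, with no hypothesis on $G$, $\mu$, or $F$. Call a transitive $G$-set $X$ \emph{unimodular} if, for each orbit $O\subseteq X\times X$, the two projections $O\to X$ have the same measure. This depends only on the cell of $X$. For every ideal $\ideal$ we prove
\[
\{\text{traces on }\ideal\}\;\cong\prod_{\substack{\text{unimodular maximal}\\ \text{cells of }\ideal}}F,
\]
and we give a formula for each trace. In particular, over any field, every nonzero object of $\uRep(S_t)$ has exactly one nonzero ambidextrous trace up to a scalar (Theorem~\ref{T:Deligne}). For $M_n$ our formula returns the trace of Comes and Kujawa.

\subsection{} The classification leaves two obstructions to existence: a cell may fail to be unimodular, and an ideal may have no maximal cell. The second half of the paper removes them in the following cases, without using a deformation.
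\begin{enumerate}
\item Every nonzero \emph{object} admits a nonzero ambidextrous trace, over any field, if $G$ is stable in the sense of model theory (Theorem~\ref{T:stable}). The same holds in $\T(\A,\delta)$ if $\A$ is order-free (Theorem~\ref{T:orderfree}); this includes the finite algebras in any congruence $n$-permutable variety.
\item Every nonzero \emph{ideal} admits a nonzero trace in $\T(\A,\delta)$, over any field, if $\A$ is Mal'cev (Theorem~\ref{T:Malcev}). The same holds in characteristic zero if $G$ is the automorphism group of an $\omega$-categorical $\omega$-stable structure (Theorem~\ref{T:omegastable}).
\end{enumerate}
The Mal'cev case covers the interpolations of wreath products and of $GL_n(\mathbb F_q)$, so it answers the question of Comes and Kujawa for these categories.

\subsection{} Both obstructions do occur, already for the ideal of negligible objects. This ideal has no nonzero trace in a Knop category built from finite distributive lattices (Example~\ref{X:lattices}), nor in a certain order-free Knop category (Example~\ref{X:labelled}). In the version of $\uRep(S_t)$ in characteristic $p$ with $t\in\Z_p$, it has a nonzero trace exactly when $t\notin\{0,\dots,p-1\}$ (Proposition~\ref{P:padic}).

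\subsection{} Some questions remain. We do not know whether ``$\omega$-stable'' can be weakened to ``stable'' in Theorem~\ref{T:omegastable}; only ideals which are not finitely generated are in doubt. Also, our method relies on permutation objects, so it does not apply to Deligne's categories for $GL_t$ and $O_t$.

\section{Traces, Measures, and Ideals}

This section recalls known material and fixes notation. The field $F$ is arbitrary unless we say otherwise.

\subsection{Traces on Ideals}
Let $\cat$ be an additive $F$-linear ribbon category with $\End(\unit)=F$. An \emph{ideal} is a full subcategory closed under finite direct sums, retracts, and tensoring with arbitrary objects. We write $\ideal_V$ for the ideal generated by $V$, and $\tr_L$, $\tr_R$ for the left and right partial traces.

A \emph{trace} on an ideal $\ideal$ is a family of linear maps $\mt_V:\End(V)\to F$, for $V\in\ideal$, such that
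\[
\mt_{V\otimes W}(h)=\mt_V(\tr_R(h))\qquad\text{and}\qquad \mt_V(gf)=\mt_U(fg)
\]
for all $U,V\in\ideal$, $W\in\cat$, $h\in\End(V\otimes W)$, $f:V\to U$, and $g:U\to V$. An \emph{ambidextrous trace} on $V$ is a linear map $\mt_V:\End(V)\to F$ with $\mt_V\circ\tr_L=\mt_V\circ\tr_R$ on $\End(V\otimes V)$.

\begin{theorem}[{\cite[\S3.3]{GKP1}}]\label{T:GKP}
The map $\mt\mapsto\mt_V$ is a linear bijection from the traces on $\ideal_V$ to the ambidextrous traces on $V$.
\end{theorem}

\subsection{Measures}
Our references are \cite{HS} and \cite{Sn}. Let $G$ be a \emph{pro-oligomorphic} group. That is, $G$ is a Hausdorff topological group, its open subgroups form a neighborhood basis of $1$, and $U\backslash G/V$ is finite for all open subgroups $U,V$. Fix a \emph{stabilizer class}: a neighborhood basis of $1$ consisting of open subgroups, which contains $G$ and is closed under conjugation and finite intersection.

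By an \emph{orbit} we mean a transitive $G$-set with stabilizers in this class. A \emph{$G$-set} will be a finite disjoint union of orbits, and a \emph{point} is an element of a $G$-set. Products of $G$-sets are $G$-sets, so a tuple of points is a point. We often write $xy$ for $(x,y)$, and $G_x$ denotes the stabilizer of $x$.

A \emph{measure} assigns a scalar $\mu(f)\in F$ to each $G$-map $f:Y\to X$ of orbits. It is required to be $1$ on isomorphisms, to be multiplicative under composition, and to satisfy $\mu(f)=\sum_i\mu(Y_i\to X')$ whenever $X'\to X$ is a map of orbits and the $Y_i$ are the orbits of $Y\times_XX'$. We write $\mu(X)$ for the measure of the map from $X$ to the one-point set. For points $x,y$ put
\[
\mu(y/x)=\mu\bigl(G(x,y)\to Gx\bigr).
\]
One should think of this as the size of $G_xy$. It is invariant under translating the pair $(x,y)$, depends only on $G_x$ and $G_{xy}$, and equals $1$ if $G_x\subseteq G_y$. The axioms become
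\begin{align}
\mu(yz/x)&=\mu(y/x)\,\mu(z/xy),\label{E:chain}\\
\mu(y/x)&=\sum_{y'\in G_{xz}\backslash G_xy}\mu(y'/xz).\label{E:base}
\end{align}
We will often use the following consequence of \eqref{E:base}:
\begin{equation}\label{E:move}
\text{if $\mu(y/x)\ne0$ and $z$ is any point, then $\mu(y'/xz)\neq0$ for some $y'\in G_xy$.}
\end{equation}

Suppose a function $\varphi:Y\to F$ on a $G$-set is invariant under an open subgroup, and hence under some $G_w$. Put $\int\varphi(y)\,dy=\sum_{y\in G_w\backslash Y}\varphi(y)\mu(y/w)$. By \eqref{E:base} this does not depend on $w$. It is linear and $G$-invariant.

\subsection{The Category $\cat(G,\mu)$}
There is an object $[X]$ for each $G$-set $X$. A morphism $[X]\to[Y]$ is a $G$-invariant function $A:Y\times X\to F$, and composition is given by
\[
(BA)(z,x)=\int B(z,y)A(y,x)\,dy.
\]
Direct sums are disjoint unions and $[X]\otimes[Y]=[X\times Y]$. The braiding exchanges the factors, each $[X]$ is self-dual, and the twist is trivial. We let $\cat(G,\mu)$ be the Karoubian envelope. Its objects are pairs $(X,e)$ with $e\in\End([X])$ idempotent. For an endomorphism $h$ of $(X,e)\otimes(Y,e')$ we have
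\begin{equation}\label{E:ptr}
\tr_R(h)(x,x')=\int h(xy,x'y)\,dy.
\end{equation}
The graph of a $G$-map $f:Y\to X$ gives morphisms $f_*:[Y]\to[X]$ and $f^*:[X]\to[Y]$. They satisfy $(f^*Ag_*)(y,y')=A(f(y),g(y'))$. If $f$ is a map of orbits, then $f_*f^*=\mu(f)\Id$.

\subsection{Ideals in $\cat(G,\mu)$}
For orbits $X,Y$ write $X\preceq Y$ if $\mu(y/x)\ne0$ for some $x\in X$ and $y\in Y$. This holds whenever there is a $G$-map $X\to Y$. The relation is transitive. Indeed, if $\mu(y/x)$ and $\mu(z/y)$ are nonzero, then by \eqref{E:move} we may assume $\mu(z/xy)\ne0$. Then \eqref{E:chain} gives $\mu(yz/x)\neq0$ and so $\mu(z/x)\ne0$.

The equivalence classes of this preorder are the \emph{cells}. A class $\cS$ of orbits is \emph{closed} if $X\preceq Y$ and $Y\in\cS$ imply $X\in\cS$. A morphism is \emph{supported on $\cS$} if every orbit on which it is nonzero belongs to $\cS$. Let $\ideal(\cS)$ consist of the objects $(X,e)$ with $e$ supported on $\cS$.

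The following classification is due to Entova-Aizenbud and Heidersdorf \cite{EH}. We include a proof because we need it for an arbitrary stabilizer class.

\begin{proposition}\label{P:ideals}
If $\cS$ is closed, then the morphisms supported on $\cS$ are stable under composing and tensoring with arbitrary morphisms. The map $\cS\mapsto\ideal(\cS)$ is a bijection from closed classes to ideals.
\end{proposition}

\begin{proof}
Let $A$ be supported on $\cS$. If $(BA)(z,x)\ne0$, then there is a $y$ with $A(y,x)\ne0$ and $\mu(y/xz)\ne0$, so $G(x,z)\preceq G(x,y)\in\cS$. Composition on the other side is similar. Each orbit in the support of $A\otimes B$ maps to one in the support of $A$. This proves the first claim. It follows that $\ideal(\cS)$ is an ideal, and the orbits it contains are those in $\cS$.

Now let $\ideal$ be an ideal and let $\cS$ be the class of orbits $X$ with $[X]\in\ideal$. If $\mu(y/x)\ne0$, then $[Gx]$ is a retract of $[G(x,y)]$, which is a summand of $[Gx]\otimes[Gy]$. So $\cS$ is closed. Let $V=(X,e)$, let $Z\subseteq X\times X$ be the support of $e$, and let $p,q:Z\to X$ be the projections. Then $e=p_*Dq^*$, where $D$ is the diagonal matrix with entries $e(z)$. Thus $V$ is a retract of $[Z]$. Conversely, let $O$ be an orbit of $Z$ and define $f,g:O\to X\times O$ by $f(o)=(p(o),o)$ and $g(o)=(q(o),o)$. Then $f^*(e\otimes\Id)g_*$ is a nonzero multiple of $\Id_{[O]}$, so $[O]$ is a retract of $V\otimes[O]$. Hence $V\in\ideal$ if and only if $e$ is supported on $\cS$.
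\end{proof}

The largest proper ideal corresponds to the orbits with $\mu(X)=0$. It is the ideal of \emph{negligible} objects, namely those on whose endomorphisms the categorical trace vanishes.

\section{The traces on an ideal of $\cat(G,\mu)$}

Throughout this section $\cS$ is a closed class of orbits.

\subsection{Dimension Functions}
A \emph{dimension function} on $\cS$ is a function $\md:\cS\to F$ with $\md(Y)=\mu(f)\md(X)$ for every map $f:Y\to X$ of orbits in $\cS$. Writing $\md(x)$ for $\md(Gx)$, we then have $\md(xy)=\mu(y/x)\md(x)$ whenever $Gx\in\cS$. Our first two lemmas identify traces with dimension functions.

\begin{lemma}\label{L:unique}
Let $\mt$ be a trace on $\ideal(\cS)$. Then $\md(X)=\mt_{[X]}(\Id)$ is a dimension function on $\cS$, and it determines $\mt$.
\end{lemma}

\begin{proof}
Let $X\in\cS$ and $A\in\End([X])$, and let $a$ be the value of $A$ on the diagonal. Define $h\in\End([X]\otimes[X])$ by
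\[
h(xy,x'y')=\begin{cases}A(x,x')&\text{if }y=y'=x,\\0&\text{otherwise,}\end{cases}
\]
and let $c$ be the braiding of $[X]\otimes[X]$. By \eqref{E:ptr} we have $\tr_R(h)=A$ and $\tr_R(chc)=a\Id$. Since $c^2=\Id$, the morphisms $h$ and $chc$ have the same trace. Therefore
\begin{equation}\label{E:diag}
\mt_{[X]}(A)=a\,\md(X).
\end{equation}
Every object of $\ideal(\cS)$ is a retract of a direct sum of such $[X]$, so $\md$ determines $\mt$. If $f:Y\to X$ is a map of orbits in $\cS$, then $f^*f_*$ equals $1$ on the diagonal. Hence $\md(Y)=\mt_{[Y]}(f^*f_*)=\mt_{[X]}(f_*f^*)=\mu(f)\md(X)$.
\end{proof}

\begin{lemma}\label{L:exist}
Let $\md$ be a dimension function on $\cS$. For $V=(X,e)\in\ideal(\cS)$ and $f\in\End(V)$ put
\begin{equation}\label{E:formula}
\mt_V(f)=\sum_{(x,y)}f(y,x)\,e(x,y)\,\md(xy),
\end{equation}
where $(x,y)$ runs over representatives of the orbits in the support of $e$. Then $\mt$ is a trace on $\ideal(\cS)$ whose dimension function is $\md$.
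\end{lemma}

\begin{proof}
For $A:[X]\to[Y]$ and $B:[Y]\to[X]$ supported on $\cS$, define
\[
\langle A,B\rangle=\sum_{(x,y)\in G\backslash(X\times Y)}A(y,x)B(x,y)\,\md(xy).
\]
Here and below we omit terms in which a matrix entry is zero, so that $\md$ is evaluated only on $\cS$. The pairing is symmetric and $\mt_V(f)=\langle f,e\rangle$. Suppose $A:[X]\to[Y]$ and $B:[Z]\to[X]$ are supported on $\cS$, and $C:[Y]\to[Z]$ is arbitrary. Using $\md(xyz)=\mu(y/xz)\md(xz)=\mu(z/xy)\md(xy)$, we find
\begin{equation}\label{E:invariant}
\langle CA,B\rangle=\sum_{(x,y,z)\in G\backslash(X\times Y\times Z)}B(x,z)C(z,y)A(y,x)\,\md(xyz)=\langle A,BC\rangle.
\end{equation}

Let $f:V\to U$ and $g:U\to V$ be morphisms in $\ideal(\cS)$. Both are supported on $\cS$ by Proposition~\ref{P:ideals}. So $\mt_V(gf)=\langle f,eg\rangle=\langle f,g\rangle$, and by symmetry this equals $\mt_U(fg)$.

Next let $W=(Y,e')$ be any object and $h\in\End(V\otimes W)$. Applying \eqref{E:invariant} with $C=\Id\otimes e'$ gives $\mt_{V\otimes W}(h)=\langle h,e\otimes\Id\rangle$. This equals
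\[
\sum_{(x,x')\in G\backslash X^2}e(x',x)\,\md(xx')\sum_{y\in G_{xx'}\backslash Y}h(xy,x'y)\,\mu(y/xx')=\langle\tr_R(h),e\rangle=\mt_V(\tr_R(h)).
\]
Finally, $\mt_{[X]}(\Id)=\langle\Id,\Id\rangle=\md(X)$ for $X\in\cS$.
\end{proof}

\subsection{Unimodular Cells}

\begin{definition}
An orbit $X$ is \emph{unimodular} if $\mu(y/x)=\mu(x/y)$ for all $x,y\in X$.
\end{definition}

The definition is modelled on the classical criterion $|G_xy|=|G_yx|$ for the automorphism group of a locally finite transitive graph to be unimodular; see \cite{AL}. That a condition of this kind governs modified traces is familiar from the case of projective objects \cite{GKP2}. We say that $X\in\cS$ is \emph{maximal} if its cell is maximal among the cells in $\cS$.

\begin{lemma}\label{L:necessary}
Let $\md$ be a dimension function on $\cS$ with $\md(X)\ne0$. Then $X$ is unimodular and maximal, and $\md$ is nonzero on every orbit in the cell of $X$.
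\end{lemma}

\begin{proof}
For $Y\in\cS$, $x\in X$, and $y\in Y$ we have
\begin{equation}\label{E:balance}
\mu(y/x)\,\md(X)=\md(xy)=\mu(x/y)\,\md(Y).
\end{equation}
Taking $Y=X$ shows that $X$ is unimodular. If $X\preceq Y$, we can choose $x,y$ so that the left side is nonzero. Then $Y\preceq X$ and $\md(Y)\neq0$.
\end{proof}

\begin{lemma}\label{L:sufficient}
If $X\in\cS$ is unimodular and maximal, then there is a dimension function on $\cS$ which equals $1$ at $X$ and vanishes outside the cell of $X$.
\end{lemma}

\begin{proof}
Let $Y\in\cS$ and $y\in Y$. If $Y\not\preceq X$, put $\md(Y)=0$. Otherwise choose $x\in X$ with $\mu(x/y)\ne0$ and put
\begin{equation}\label{E:ratio}
\md(Y)=\frac{\mu(y/x)}{\mu(x/y)}.
\end{equation}
We check that another choice $x'$ gives the same value. Translating $x$ by $G_y$ does not change \eqref{E:ratio}, so by \eqref{E:move} we may assume that $\alpha=\mu(x/x'y)$ is nonzero. Put $\beta=\mu(x'/xy)$. Unimodularity gives
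\[
\mu(xy/x')=\mu(x/x')\mu(y/xx')=\mu(x'/x)\mu(y/xx')=\mu(x'y/x).
\]
Expanding the two ends by \eqref{E:chain}, we get $\mu(y/x')\alpha=\mu(y/x)\beta$. Expanding $\mu(xx'/y)$ in two ways, we get $\mu(x'/y)\alpha=\mu(x/y)\beta$, and this is nonzero. Dividing one identity by the other shows that $\md$ is well defined. Clearly $\md(X)=1$ and $\md$ vanishes outside the cell of $X$.

Let $f:Y\to Z$ be a map of orbits in $\cS$, and put $z=f(y)$. If $Z\not\preceq X$, then $X\not\preceq Z$ by maximality, and hence $X\not\preceq Y$. So $\md(Y)=0=\md(Z)$. If $Z\preceq X$, then by \eqref{E:move} there is an $x\in X$ for which both $\mu(x/z)$ and $\mu(x/y)$ are nonzero. Then
\[
\mu(y/x)=\mu(z/x)\mu(y/xz)=\md(Z)\mu(x/z)\mu(y/xz)=\md(Z)\mu(y/z)\mu(x/y),
\]
and so $\md(Y)=\mu(f)\md(Z)$.
\end{proof}

Applying the last two lemmas to the closed class $\{Y\mid Y\preceq X\}$, we see that if $X$ is unimodular, then so is every orbit in its cell. We may therefore speak of unimodular cells. We can now prove our main result.

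\begin{theorem}\label{T:main}
Let $\ideal=\ideal(\cS)$ be any ideal of $\cat(G,\mu)$, over any field $F$. Choose an orbit $X_c$ in each unimodular maximal cell $c$ of $\cS$. Then
\[
\{\text{traces on }\ideal\}\longrightarrow\prod_cF,\qquad\mt\longmapsto\bigl(\mt_{[X_c]}(\Id)\bigr)_c
\]
is a linear isomorphism. The trace corresponding to $(a_c)_c$ is given by \eqref{E:formula}. Here $\md$ is $a_c$ times the ratio \eqref{E:ratio} for $X=X_c$ on the cell $c$, and is zero on all other cells.
\end{theorem}

\begin{proof}
By Lemmas~\ref{L:unique} and~\ref{L:exist} we may replace traces by dimension functions. The map is injective by Lemma~\ref{L:necessary}. The functions provided by Lemma~\ref{L:sufficient} have disjoint supports, so any linear combination of them, finite or not, is a dimension function. Hence the map is surjective.
\end{proof}

\begin{corollary}\label{C:exist}
Every nonzero object of $\cat(G,\mu)$ admits a nonzero ambidextrous trace if and only if every orbit is unimodular. If this holds and only finitely many cells lie above each orbit, then every nonzero ideal admits a nonzero trace.
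\end{corollary}

\begin{proof}
For $V=(X,e)\neq0$, the closed class of $\ideal_V$ is generated by the finitely many orbits in the support of $e$, so it has a maximal cell. If $V=[X]$ for an orbit $X$, then the only maximal cell is that of $X$. The first claim now follows from Theorems~\ref{T:GKP} and~\ref{T:main}. Under the finiteness hypothesis every nonempty closed class has a maximal cell, which gives the second.
\end{proof}

\section{Traces on $\uRep(S_t)$ over an arbitrary field}

\subsection{Notation}
Let $G$ be the symmetric group of a countably infinite set $\Omega$. As orbits we take the sets $\Omega^{(n)}$ of $n$-tuples with distinct entries. For $t\in F$ there is a measure with
\[
\mu(\Omega^{(k)}\to\Omega^{(n)})=(t-n)(t-n-1)\cdots(t-k+1).
\]
Then $\cat(G,\mu)$ is $\uRep(S_t)$ \cite{HS,Sn}. Deligne's object $[m]$ is $[\Omega^m]$, and a partition diagram is the indicator function of the tuples which are constant on its parts.

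Let $\pi$ be a partition of $\{1,\dots,m,1',\dots,m'\}$. Write $|\pi|$ for its number of parts and $\pi^*$ for the partition obtained by exchanging each $i$ with $i'$. The tuples whose pattern of equalities is exactly $\pi$ form an orbit isomorphic to $\Omega^{(|\pi|)}$. For $f\in\End([m])$ let $f_\pi$ be the value of $f$ on this orbit. In other words, $f_\pi$ is the sum of the coefficients in $f$ of the diagrams refining $\pi$. Finally, let $\ideal_n$ be the ideal generated by $[\Omega^{(n)}]$.

\subsection{An Ambidextrous Trace on Every Object}

\begin{theorem}\label{T:Deligne}
Let $F$ be any field and $t\in F$.
\begin{enumerate}
\item The distinct nonzero ideals of $\uRep(S_t)$ are $\ideal_0$ and the $\ideal_n$ with $n\geq1$ and $n-1=t$ in $F$. On each of them the space of traces is one-dimensional.
\item Let $V=([m],e)$ be nonzero, and let $n$ be the least value of $|\pi|$ with $e_\pi\ne0$. Then $\ideal_V=\ideal_n$, and the ambidextrous traces on $V$ are the multiples of the nonzero function
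\[
\mt_V(f)=\sum_{|\pi|\ge n}f_\pi\,e_{\pi^*}\prod_{j=n}^{|\pi|-1}(t-j).
\]
\end{enumerate}
\end{theorem}

\begin{proof}
If $x\in\Omega^{(l)}$ and $y\in\Omega^{(n)}$ have $k$ distinct entries between them, then $\mu(y/x)=\prod_{j=l}^{k-1}(t-j)$. So every orbit is unimodular. The least possible $k$ is $\max(l,n)$, so $\Omega^{(l)}\preceq\Omega^{(n)}$ if and only if $t\ne j$ in $F$ for all $l\le j<n$. Thus the cells form a descending chain of intervals, which begin at the integers listed in (1). Each nonempty closed class has exactly one maximal cell, and (1) follows from Proposition~\ref{P:ideals} and Theorem~\ref{T:main}.

In (2), Proposition~\ref{P:ideals} gives $\ideal_V=\ideal_n$. The dimension function with $\md(\Omega^{(n)})=1$ has $\md(\Omega^{(k)})=\prod_{j=n}^{k-1}(t-j)$ for $k\ge n$. Now use \eqref{E:formula} and Theorem~\ref{T:GKP}.
\end{proof}

Part (1) is known in characteristic zero \cite{CK,CO}, and its existence statement is also within reach of the method of \cite{HW}. In characteristic $p$ with $t\in\mathbb F_p$ it concerns infinitely many ideals.

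\begin{example}
Suppose $F$ has characteristic zero, and let $M_n=([n],s_n)$ where $s_n=\frac1{n!}\sum_{\sigma\in S_n}\sgn(\sigma)\sigma$. Then $(s_n)_\pi$ is $\sgn(\pi)/n!$ if $\pi$ is a permutation, and is zero otherwise. The formula reduces to $\mt_{M_n}(f)=f(x,x)$ for $x\in\Omega^{(n)}$. This equals $1/n!$ on both elements of the basis of $\End(M_n)$ in \cite[Corollary 5.4]{CK}. So $n!\,\mt_{M_n}$ is the ambidextrous trace of \cite[Theorem 5.9]{CK}.
\end{example}

\section{Traces on Knop's categories}

\subsection{Notation}
We use the formulation of Knop's construction given in \cite{Sn}. Let $\A$ be an essentially small regular category in which each object has finitely many subobjects. A \emph{surjection} is a regular epimorphism, and an object is \emph{principal} if it surjects onto the terminal object. A \emph{degree function} assigns a scalar $\delta(f)\in F$ to each surjection of principal objects. It is $1$ on isomorphisms, multiplicative under composition, and invariant under pullback along any morphism of principal objects.

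A \emph{relation} from $X$ to $Y$ is a subobject $R\subseteq X\times Y$. We write $R^\op$ for its opposite, $R(U)$ for the image of a subobject $U\subseteq X$, and $SR$ for the composite of $R$ followed by $S$. A subobject of a product or fiber product is \emph{ample} if it surjects onto both factors. As usual, we verify statements about finite limits and images in $\A$ using elements.

The category $\T(\A,\delta)$ is the additive Karoubian envelope of a category with an object $\langle X\rangle$ for each principal $X$. The principal relations from $X$ to $Y$ index a basis of $\Hom(\langle X\rangle,\langle Y\rangle)$, and
\[
\langle S\rangle\langle R\rangle=\delta(R\times_YS\to SR)\,\langle SR\rangle,
\]
which is read as zero when $SR$ is not principal. The tensor product is induced by the product of $\A$.

\begin{theorem}[{\cite[\S4, Construction 6.7, Theorem 7.5]{Sn}}]\label{T:Snowden}
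There are a pro-oligomorphic group $G$ with a stabilizer class, a measure $\mu$, and an equivalence $X\mapsto\fB(X)$ from the category of principal objects and surjections to the category of orbits, with the following properties.
\begin{enumerate}
\item The orbits of $\fB(X)\times_{\fB(Z)}\fB(Y)$ are the $\fB(R)$ with $R\subseteq X\times_ZY$ ample.
\item For a surjection $f:Y\to X$ of principal objects, $\delta(f)=\sum_U\mu(\fB(U)\to\fB(X))$, where $U$ runs over the subobjects of $Y$ with $f(U)=X$.
\item There is an equivalence of symmetric tensor categories $\T(\A,\delta)\simeq\cat(G,\mu)$ taking $\langle X\rangle$ to $\bigoplus_U[\fB(U)]$, where $U$ runs over the principal subobjects of $X$.
\end{enumerate}
\end{theorem}

We omit $\fB$ when using the symbols $\mu$ and $\preceq$. Thus $X\preceq Y$ means that $\mu(R\to X)\ne0$ for some ample $R\subseteq X\times Y$.

\subsection{Order-Free Categories}

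\begin{definition}
We call $\A$ \emph{order-free} if every ample relation $E$ on a principal object with $EE=E$ is an equivalence relation.
\end{definition}

\begin{example}\label{X:orderfree}
Recall that $\A$ is \emph{Mal'cev} if $RR^\op R=R$ for every relation $R$; equivalently, every reflexive relation is an equivalence relation \cite{CKP}. Such a category is order-free. Indeed, given $E$ as above and an element $a$, choose $b,c$ with $(b,a),(a,c)\in E$. Then $(b,c)\in E$, so $(a,a)\in EE^\op E=E$.

The finite algebras in a congruence $n$-permutable variety also form an order-free category. In such a variety every compatible preorder is symmetric \cite{HM}, so $E$ is symmetric on the subalgebra $C=\{a\mid(a,a)\in E\}$. By finiteness, for any $a$ there are $b,c\in C$ with $(b,a),(a,c)\in E$. Then $(c,b)\in E$, and so $a\in C$.
\end{example}

For an ample relation $S$ on a principal object, write $\delta_1(S)$ and $\delta_2(S)$ for the degrees of its two projections.

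\begin{lemma}\label{L:ample}
Suppose $\A$ is order-free, and let $S$ be an ample relation on a principal object $C$. Then $\delta_1(S)=\delta_2(S)$. Moreover, a subobject $V\subseteq C$ satisfies $S(V)=V$ if and only if $S^\op(V)=V$.
\end{lemma}

\begin{proof}
The ample relations on $C$ form a finite monoid. So some power $E=S^m$ with $m\geq1$ is idempotent, and it is an equivalence relation. Let $k\ge m$, and choose $l\ge m$ with $m\mid k+l$. Then $K=S^k$ and $L=S^l$ satisfy $KL=LK=E$, $EK=K$, and $EL=L$. Given $(a,b)\in K$, choose $a'$ with $(b,a')\in L$. Then $(a,a')\in E$, hence $(a',a)\in E$, and so $(b,a)\in L$. By symmetry we conclude that $K^\op=L$.

It follows that
\[
\{(a,b,b')\mid(a,b),(a,b')\in K\}=\{(a,b,b')\mid(a,b)\in K,\ (b,b')\in E\}.
\]
The map from this object to $K$ which forgets $b'$ is therefore a pullback of the first projection of $K$, and also of the first projection of $E$. So $\delta_1(K)=\delta_1(E)$. In the same way $\delta_2(K)=\delta_1(L)=\delta_1(E)$.

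Let $P$ be the object of $S$-paths $(a_0,\dots,a_k)$. Its projections to $a_0$ and $a_k$ have degrees $\delta_1(S)^k$ and $\delta_2(S)^k$. Both factor through the surjection $P\to K$, so both degrees equal $\delta(P\to K)\delta_1(E)$. Taking $k=m$ and $k=m+1$ gives $\delta_1(S)=\delta_2(S)$.

If $S(V)=V$, then with $k=m+1$ we have $S^\op(V)=S^\op E(V)=K^\op(V)=L(V)=V$. The converse follows by symmetry.
\end{proof}

\begin{lemma}\label{L:character}
Suppose $\A$ is order-free. Then each endomorphism of $\langle X\rangle$ has the same trace on the two finite dimensional vector spaces $\Hom(\unit,\langle X\rangle)$ and $\Hom(\langle X\rangle,\unit)$.
\end{lemma}

\begin{proof}
It suffices to treat a basis element $\langle R\rangle$. The two traces are $\chi(R)$ and $\chi(R^\op)$, where
\[
\chi(R)=\sum_U\delta\bigl(R\cap(U\times X)\to U\bigr).
\]
Here $U$ runs over the principal subobjects with $R(U)=U$, and the map is the second projection.

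Choose $n$ so that the decreasing chains $R^k(X)$ and $(R^\op)^k(X)$ are constant for $k\ge n$. Put $X_+=R^n(X)$, $X_-=(R^\op)^n(X)$, $C=X_+\cap X_-$, and $S=R\cap(C\times C)$. Since $R(X_+)=X_+$ and $R^\op(X_-)=X_-$, the relation $S$ is ample on $C$, and
\begin{equation}\label{E:path}
\text{every $R$-path which starts in $X_+$ and ends in $X_-$ lies in $C$.}
\end{equation}

We claim that $U\mapsto V=U\cap C$ is a bijection from the subobjects of $X$ with $R(U)=U$ to the subobjects of $C$ with $S(V)=V$. If $R(U)=U$, then $U\subseteq X_+$, and \eqref{E:path} gives $S(V)=V$. Every path of length $n$ starts in $X_-$, so $U=R^n(U)=R^n(V)$. This proves injectivity, and shows that $U$ is principal if and only if $V$ is. Conversely, if $S(V)=V$, then the increasing chain $R^k(V)$ stabilizes at some $U$ with $R(U)=U$, and $U\cap C=V$ by \eqref{E:path}. This proves the claim.

If $C$ is not principal, it follows that $\chi(R)=0=\chi(R^\op)$. Otherwise Lemma~\ref{L:ample} applies to $S$. The pullback of $R\cap(U\times X)\to U$ along $V\subseteq U$ is $R\cap(U\times V)\to V$. By \eqref{E:path} and the equality $S^\op(V)=V$, this is $S\cap(C\times V)\to V$, which has degree $\delta_2(S)$. Hence $\chi(R)=N\delta_2(S)$, where $N$ is the number of principal $V$ with $S(V)=V$. Replacing $R$ by $R^\op$ replaces $S$ by $S^\op$. By Lemma~\ref{L:ample} this changes neither factor.
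\end{proof}

\begin{theorem}\label{T:orderfree}
If $\A$ is order-free, then for every field and every degree function all orbits are unimodular. Hence every nonzero object of $\T(\A,\delta)$ admits a nonzero ambidextrous trace.
\end{theorem}

\begin{proof}
Let $x,y\in\fB(X)$, and let $A\in\End([\fB(X)])$ be the indicator function of $G(x,y)$. The spaces $\Hom(\unit,[\fB(X)])$ and $\Hom([\fB(X)],\unit)$ are spanned by constant functions, and $A$ acts on them by $\mu(y/x)$ and $\mu(x/y)$ respectively. Since $[\fB(X)]$ is a summand of $\langle X\rangle$, we can extend $A$ by zero and apply Lemma~\ref{L:character}. So the two scalars are equal. Now use Corollary~\ref{C:exist}.
\end{proof}

\subsection{Mal'cev Categories}
For principal $X,Y$ and an ample relation $R\subseteq X\times Y$, put $\sigma(R)=\sum_{R'}\mu(R'\to X)$, where $R'$ runs over the ample relations contained in $R$. For a surjection $W\to X$, the ample relation $W\times_XR\subseteq W\times Y$ satisfies
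\begin{equation}\label{E:sigma}
\sigma(W\times_XR)=\sigma(R).
\end{equation}
To see this, sort the ample relations in $W\times_XR$ by their image $R'$ in $X\times Y$. Those with image $R'$ are the ample subobjects of $W\times_XR'$. By Theorem~\ref{T:Snowden}(1) their measures over $W$ add up to $\mu(R'\to X)$.

Call a member $X$ of a closed class $\cS$ \emph{reduced} if every surjection $X\to Z$ with $Z\in\cS$ is an isomorphism. Recall that $\A$ is \emph{exact} if every equivalence relation is a kernel pair.

\begin{theorem}\label{T:Malcev}
Let $\A$ be Mal'cev, and let $\delta$ be a degree function with values in any field $F$.
\begin{enumerate}
\item Every nonzero ideal of $\T(\A,\delta)$ admits a nonzero trace.
\item If $\A$ is exact, then the traces on $\ideal(\cS)$ correspond bijectively, via $\md$, to arbitrary $F$-valued functions on the isomorphism classes of reduced members of $\cS$.
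\end{enumerate}
\end{theorem}

\begin{proof}
All orbits are unimodular, by Example~\ref{X:orderfree} and Theorem~\ref{T:orderfree}. Fix $X$. For each $Y\succeq X$, choose a minimal ample relation $R_Y\subseteq X\times Y$ with $\mu(R_Y\to X)\ne0$. Minimality gives $\sigma(R_Y)\ne0$.

(1) We show that the relation $R_Y^\op R_Y$ on $X$ determines the cell of $Y$. Then only finitely many cells lie above $X$, and Corollary~\ref{C:exist} applies. Suppose $R_Y^\op R_Y=R_Z^\op R_Z$, and consider the ample relation $S=R_ZR_Y^\op\subseteq Y\times Z$. We have $SR_Y=R_ZR_Z^\op R_Z=R_Z$. So, for $(a,b)\in R_Y$, we have $(a,c)\in R_Z$ if and only if $(b,c)\in S$. That is, $R_Y\times_XR_Z=R_Y\times_YS$ as relations from $R_Y$ to $Z$. By \eqref{E:sigma} we get $\sigma(S)=\sigma(R_Z)\ne0$, and so $Y\preceq Z$. By symmetry $Z\preceq Y$.

(2) In an exact Mal'cev category, every ample relation from $X$ to $Y$ has the form $X\times_ZY$ for surjections $X\to Z\leftarrow Y$ \cite{CKP}. Write $R_Y$ in this way. It is the pullback along $X\to Z$ of the graph of $Y\to Z$, viewed in $Z\times Y$. So \eqref{E:sigma} gives $\mu(Y\to Z)=\sigma(R_Y)\ne0$, and $Y$ and $Z$ lie in the same cell.

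If $X$ is reduced in $\cS$ and $X\preceq Y\in\cS$, it follows that $Z\cong X$. Thus $X$ is maximal and every object in its cell surjects onto it. In particular, $X$ is the only reduced object in its cell, up to isomorphism. On the other hand, each object has only finitely many quotients, so each member of $\cS$ has a reduced quotient in $\cS$. Hence every maximal cell contains a reduced object. Now apply Theorem~\ref{T:main}.
\end{proof}

\begin{example}
If $\A$ is the category of finite dimensional vector spaces over $\mathbb F_q$, then $\T(\A,\delta)$ is Knop's interpolation of the groups $GL_n(\mathbb F_q)$. A nonempty closed class has a single reduced member, so every nonzero ideal has a unique nonzero trace up to a scalar.

Uniqueness fails in general. Let $\A$ be the category of finite abelian groups, and let $\delta=1$. Then $\mu(\Z/\ell)=0$ for each prime $\ell$, so every nonzero group is negligible. The reduced negligible groups are the $\Z/\ell$, and the space of traces on the negligible objects is $\prod_\ell F$.
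\end{example}

\subsection{Two Categories Without Traces on the Negligibles}
The first example shows that Theorem~\ref{T:orderfree} needs its hypothesis. The second shows that ``Mal'cev'' cannot be weakened to ``order-free'' in Theorem~\ref{T:Malcev}.

\begin{example}\label{X:lattices}
Let $\A$ be the category of finite distributive lattices, with homomorphisms preserving $0$ and $1$. For a surjection $f$, put $\delta(f)=1$ if $f^{-1}(0)=\{0\}$, and $\delta(f)=0$ otherwise. This is multiplicative, and pullback does not change the fiber over $0$. So $\delta$ is a degree function over any field.

Let $X=\{0,1\}$. It has no proper subobject, so $\mu(X)=0$. Every lattice in $\A$ with more than one element surjects onto $X$, so $X$ generates the ideal of negligible objects. The relation $R=\{(0,0),(0,1),(1,1)\}$ has $\delta_1(R)=0$ and $\delta_2(R)=1$, and its only proper subobject is the diagonal. By Theorem~\ref{T:Snowden}(2), its projections have measures $-1$ and $0$. Hence $X$ is not unimodular, and the only trace on the negligible objects is zero.
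\end{example}

\begin{remark}
An idempotent variety is either $n$-permutable for some $n$ or interpretable in distributive lattices \cite{VW}. In this sense, $n$-permutability for some $n$ is the weakest idempotent Mal'cev condition which guarantees the conclusion of Theorem~\ref{T:orderfree}.
\end{remark}

\begin{example}\label{X:labelled}
Consider finite posets with a strictly increasing labelling by natural numbers, and monotone maps preserving labels. Let $\A$ be the opposite category. Finite colimits and equalizers of labelled posets are computed as for posets. So taking the lattice of down-sets is a conservative functor from $\A$ to the category of Example~\ref{X:lattices}, and it preserves finite limits and coequalizers. Hence $\A$ is regular and inherits a degree function. Surjections in $\A$ correspond to full subposets $P\subseteq Q$. The degree is $1$ if $P$ contains all minimal elements of $Q$, and is $0$ otherwise.

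To see that $\A$ is order-free, view an ample idempotent relation $E$ on $P$ as a labelled poset which is the union of two full copies $P$ and $P'$. The partial bijection $\{(p,q)\mid p=q'\}$ is idempotent, so it is the identity of a subset $P_0$. If $p\le q'$, then idempotence gives an $r$ with $p\le r'$ and $r\le q'$. Either one of $p,q$ lies in $P_0$, or the label of $r$ lies strictly between those of $p$ and $q$. By induction on the difference of labels, $p\le s\le q$ for some $s\in P_0$. The same holds if $p'\le q$. So $E$ is the kernel pair of the surjection given by $P_0\subseteq P$.

Let $X_i$ be a single point with label $i$. Then $\mu(X_i)=0$, and every nonempty poset surjects in $\A$ onto some $X_i$. The chain $R$ with labels $i<i+1$ has no proper subobject in $\A$, so $\mu(R\to X_i)=1$ and $\mu(R\to X_{i+1})=0$. A dimension function on the negligible orbits therefore has $\md(X_i)=\md(R)=0$ for all $i$, and so it is zero.
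\end{example}

\section{Traces for stable structures}

An order is also responsible for the failure of unimodularity in the second Delannoy category \cite{CS}. There $G=\Aut(\mathbb R,<)$, the orbit $\mathbb R$ generates the negligible objects, and the two rays at a point have measures $0$ and $-1$. So the negligible objects have no nonzero trace. In this section we show that this is the general pattern. For the standard facts from stability theory that we use, see \cite[Chapter 1]{Pi}.

\subsection{Stability Implies Unimodularity}
Call $G$ \emph{stable} if there is no orbit $X$ with a $G$-invariant relation $R\subseteq X\times X$ having the following property: for every $n$ there are $x_1,\dots,x_n\in X$ such that $(x_i,x_j)\in R$ exactly when $i\le j$. The automorphism group of a countable $\omega$-categorical stable structure is stable.

\begin{lemma}\label{L:symmetric}
Suppose $G$ is stable, and let $a,b$ lie in the same orbit $X$. If $\mu(b/a)\ne0$, then $\mu(a/b)\ne0$.
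\end{lemma}

\begin{proof}
For each $n$ there are $x_1,\dots,x_n\in X$ with $(x_i,x_{i+1})\in G(a,b)$ for $i<n$ and $\mu(x_i\cdots x_n/x_i)\ne0$ for all $i$. Indeed, given $x_2,\dots,x_n$, choose $x_1$ with $(x_1,x_2)\in G(a,b)$. By \eqref{E:move} we may translate $x_2,\dots,x_n$ by an element of $G_{x_2}$ so that $\mu(x_2\cdots x_n/x_1x_2)\ne0$. Then $\mu(x_1\cdots x_n/x_1)\ne0$ by \eqref{E:chain}.

In particular $\mu(x_j/x_i)\ne0$ for $i\le j$. Suppose $\mu(a/b)=0$. Let $i<j$, and put $u=x_i$, $v=x_{i+1}$, $w=x_j$. By \eqref{E:chain},
\[
\mu(w/v)\mu(u/vw)=\mu(u/v)\mu(w/uv)=0,\qquad\mu(u/w)\mu(v/uw)=\mu(v/w)\mu(u/vw).
\]
As $\mu(w/v)\ne0$, the first identity gives $\mu(u/vw)=0$. As $\mu(vw/u)\neq0$, we have $\mu(v/uw)\ne0$, and the second identity gives $\mu(u/w)=0$. Thus $\mu(x_j/x_i)\ne0$ exactly when $i\le j$, which contradicts stability.
\end{proof}

\begin{theorem}\label{T:stable}
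If $G$ is stable, then for every field and every measure all orbits are unimodular. Hence every nonzero object of $\cat(G,\mu)$ admits a nonzero ambidextrous trace.
\end{theorem}

\begin{proof}
Fix an orbit $X$. We regard finite subsets of $X$ as tuples, in any order. Call a finite nonempty set $A\subseteq X$ \emph{good} if $\mu(A/a)\ne0$ for some $a\in A$. For $b\in A$ we have $\mu(A/a)=\mu(b/a)\mu(A/ab)$ and $\mu(A/b)=\mu(a/b)\mu(A/ab)$. So if $A$ is good, Lemma~\ref{L:symmetric} gives $\mu(A/b)\ne0$ for every $b\in A$, and for all $a,b\in A$ we may define
\begin{equation}\label{E:Delta}
\Delta(a,b)=\frac{\mu(b/a)}{\mu(a/b)}=\frac{\mu(A/a)}{\mu(A/b)}.
\end{equation}
If $\{a,b\}$ is not good, then $\mu(b/a)=0=\mu(a/b)$. It therefore suffices to prove that $\Delta=1$.

Nonempty subsets of good sets are good. Suppose $B$ and $C$ are good and contain a common nonempty subset $A$. Then $\mu(C/A)\ne0$, so by \eqref{E:move} there is a $g\in G$ fixing $A$ pointwise with $\mu(gC/B)\ne0$. By \eqref{E:chain} the set $B\cup gC$ is good. Now give $X$ a relation symbol for each $G$-orbit on each $X^n$. Since all singletons are good and isomorphic, we have shown that the good sets form a Fra\"iss\'e class. Let $P$ be its limit.

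There are finitely many quantifier-free $n$-types for each $n$. So $P$ is finite or $\omega$-categorical, and it has quantifier elimination. Moreover, $\Aut(P)$ is transitive on $P$. The structure $P$ is stable. Otherwise some formula would order arbitrarily long sequences of $k$-tuples, which we may take to be of a single type. Finite subsets of $P$ embed in $X$, so by quantifier elimination this would give an invariant relation on an orbit in $X^k$ contradicting the stability of $G$.

Each finite tuple of $P$ determines a $G$-orbit of good tuples, so \eqref{E:Delta} makes sense in $P$. The function $\Delta$ on $P\times P$ takes finitely many values and satisfies $\Delta(a,b)\Delta(b,c)=\Delta(a,c)$. Hence ``$\Delta(a,b)=1$'' is a $\varnothing$-definable equivalence relation with finitely many classes. There are only finitely many such relations on $P$. Let $E$ be their intersection, so that the classes of $E$ are the strong types.

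Let $a,b\in P$. Choose $h\in\Aut(P)$ with $ha=b$, and $N\ge2$ such that $h^Na$ is $E$-equivalent to $a$. As $P$ is $\omega$-saturated, it contains a tuple $z=(x_0,\dots,x_{N-1})$, independent over $\varnothing$, with $x_i$ in the $E$-class of $h^ia$. Strong types in a stable theory are stationary, so the type of an independent tuple is determined by the strong types of its entries. Therefore $(x_1,\dots,x_{N-1},x_0)$ has the same type as $hz$, and hence as $z$. It follows that $\mu(z/x_0)=\mu(z/x_1)$. So $\Delta(a,b)=\Delta(x_0,x_1)=1$. The last assertion of the theorem follows from Corollary~\ref{C:exist}.
\end{proof}

\subsection{Arbitrary Ideals in Characteristic Zero}
Let $M$ be a countable $\omega$-categorical $\omega$-stable structure, and let $G=\Aut(M)$, with any stabilizer class. We regard points as imaginary elements of $M$, and take algebraic closures in $M^{\mathrm{eq}}$. Types over a finite tuple correspond to orbits of its stabilizer.

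Given points $x,y$, the canonical base of the strong type of $y$ over $x$ is a single imaginary $z\in\acl(x)$. The type of $y$ over $z$ is stationary, and $y$ is independent from $x$ over $z$. By the theorem of Cherlin, Harrington, and Lachlan (\cite{CHL}; see also \cite[Chapter 2]{Pi}), $M$ is one-based. This means that we also have $z\in\acl(y)$.

\begin{theorem}\label{T:omegastable}
Let $G=\Aut(M)$ be as above, and let $\mu$ be a measure with values in a field of characteristic zero. Then every nonzero ideal of $\cat(G,\mu)$ admits a nonzero trace.
\end{theorem}

\begin{proof}
By Theorem~\ref{T:stable} and Corollary~\ref{C:exist}, it suffices to show that only finitely many cells lie above a given orbit $X$. Fix $x\in X$ and let $Y\succeq X$. Among the $y\in Y$ with $\mu(y/x)\ne0$, choose one of least Morley rank over $x$. Let $z\in\acl(x)\cap\acl(y)$ be the canonical base as above. We claim that
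\begin{equation}\label{E:core}
Gu\preceq Y\text{ for every point $u$ with $z\in\acl(u)$.}
\end{equation}

Let $D=G_zy$, and let $v$ be the integral of its indicator function. Given $u$ as in \eqref{E:core}, let $g_1z,\dots,g_mz$ be the distinct elements of $G_uz$, with $g_i\in G_u$. Let $\varphi_u$ be the sum of the indicator functions of the sets $g_iD$. It is $G_u$-invariant, so
\begin{equation}\label{E:volume}
m\,v=\sum_{y'\in G_u\backslash Y}\varphi_u(y')\,\mu(y'/u).
\end{equation}
First take $u=x$. Every $G_x$-orbit in the support of $\varphi_x$ contains some $y'\in D$. If $y'$ is independent from $x$ over $z$, then $y'\in G_xy$ by stationarity. If not, then $y'$ has smaller Morley rank over $x$ than $y$ does, so $\mu(y'/x)=0$. The right side of \eqref{E:volume} is thus a positive integer multiple of $\mu(y/x)$. Since the characteristic is zero, $v\ne0$. For general $u$ the left side of \eqref{E:volume} is then nonzero, so some $\mu(y'/u)$ is nonzero. This proves \eqref{E:core}.

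Choose $x'\in G_zx$ independent from $x$ over $z$. Then $\acl(x)\cap\acl(x')=\acl(z)$. Suppose two orbits $Y_1,Y_2\succeq X$ lead to pairs $(x,x')$ in the same $G$-orbit. After a translation we have $\acl(z_1)=\acl(z_2)$, so $z_1\in\acl(y_2)$ and $z_2\in\acl(y_1)$. By \eqref{E:core}, $Y_1$ and $Y_2$ lie in the same cell. So the number of cells above $X$ is at most the number of orbits on $X\times X$.
\end{proof}

\subsection{The Symmetric Group with a $p$-adic Parameter}
Theorem~\ref{T:omegastable} fails in characteristic $p$, even when $M$ is a set $\Omega$ with no structure. Take all open subgroups of the symmetric group $G$ as the stabilizer class. The orbits are then the sets $\Omega^{(n)}/H$ with $H\le S_n$. For $t\in\Z_p$ there is a $\Z_p$-valued measure \cite{HS} with
\[
\tilde\mu_t\bigl(\Omega^{(k)}/K\to\Omega^{(n)}/H\bigr)=\frac{|H|}{|K|}\,(t-n)(t-n-1)\cdots(t-k+1).
\]
Let $\mu_t$ be its reduction to a field $F$ of characteristic $p$. The category $\cat(G,\mu_t)$ is a $p$-adic refinement of $\uRep(S_t)$, of the kind studied by Harman \cite{Ha}.

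\begin{proposition}\label{P:padic}
The ideal of negligible objects in $\cat(G,\mu_t)$ is nonzero for every $t\in\Z_p$. It admits a nonzero trace if and only if $t\notin\{0,1,\dots,p-1\}$.
\end{proposition}

\begin{proof}
The orbit $\Omega^{(p)}$ is always negligible. If $t\notin\{0,\dots,p-1\}$, then $\tilde\mu_t(\Omega^{(p)})\ne0$ and we can renormalize as in \cite{HW}. Namely, let $v$ be the least valuation of $\tilde\mu_t(X)$ over the negligible orbits $X$. Then the reduction of $p^{-v}\tilde\mu_t(X)$ is a nonzero dimension function.

Now let $t\in\{0,\dots,p-1\}$. The negligible orbits are the $\Omega^{(n)}/H$ with $n>t$. Each maps to the orbit $B_n$ of $n$-element subsets of $\Omega$, so it suffices to show that any dimension function has $\md(B_n)=0$ for $n>t$. Choose $k$ with $p^k>n$ and put $N=t+p^k$. Let $x\in B_n$ and $y\in B_N$ with $x\subset y$. By Lucas' theorem we have in $F$
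\[
\mu_t(y/x)=\binom{t-n}{N-n}=\pm\binom{p^k-1}{N-n}\ne0,\qquad\mu_t(x/y)=\binom{t+p^k}{n}=0.
\]
Now \eqref{E:balance} gives $\md(B_n)=0$.
\end{proof}

Since this category lifts to $\Z_p$ when $F=\mathbb F_p$, the proposition also shows that a lift alone does not produce a trace. In \cite[Corollary 3.3]{HW} one needs the lifted categorical trace not to vanish identically on the ideal.

\end{document}
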